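\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Cascade Codes Are Optimal Among All Exact-Repair Codes\\
for $k\le 6$ and for Large Repair Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the largest file that an $(n,k,d)$ distributed storage system can hold under \emph{exact} repair, with no linearity assumption on the code. Elyasi and Mohajer conjectured that their \emph{cascade codes} attain it. This has been proved for $k=d$ and for $k\le3$. We prove the conjecture for all $n$ and $d$ when $k\le 6$, and, for every $k$, for all but finitely many $d$. For arbitrary $(n,k,d)$, we determine the storage--bandwidth tradeoff on at least two thirds of the storage range between its two endpoints.

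The proofs use \emph{noisy observations} of the nodes, which are produced at one node and then attached to others. A maximum principle compares the resulting information quantities with the values suggested by the cascade parameters. The conjecture remains open for $k\ge7$ and a finite, but large, range of $d$ depending on $k$.
\end{abstract}

\section{Introduction}

A \emph{distributed storage system} (DSS) keeps a file on $n$ nodes that fail from time to time. Each node holds an amount $\alpha$ of data, and any $k$ nodes suffice to recover the file. A failed node is rebuilt by downloading an amount $\beta$ from each of $d\ge k$ survivors. Dimakis et al.\ \cite{Dimakis} showed that the file size $F$ satisfies the cut-set bound
\begin{equation}\label{eq:cutset}
F\le\sum_{i=0}^{k-1}\min\{\alpha,(d-i)\beta\}.
\end{equation}
This bound is the capacity under \emph{functional} repair, where the new node may differ from the lost one. Practical systems usually need \emph{exact} repair, where the lost data is reproduced.

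Exact repair costs nothing at the minimum-bandwidth (MBR) and minimum-storage (MSR) endpoints of \eqref{eq:cutset} \cite{RSK,Cadambe}. At the first of these, El Rouayheb and Ramchandran \cite{FR} showed that for many parameters the repair can even be uncoded if the helpers are taken from a table, and they asked for the capacity of that model. We treat the capacity question in the standard model, where any $d$ survivors can be the helpers, for all $\alpha$ and $\beta$.

Between the endpoints, the bound \eqref{eq:cutset} is in general not attainable by exact repair. This was shown by Shah et al.\ \cite{Shah}, and Tian \cite{Tian433} found a non-vanishing gap for the $(4,3,3)$ system. Further outer bounds were given in \cite{Duursma14,Duursma15,MT,Sasidharan}. For $k=d$, the optimal tradeoff of linear codes was found in \cite{PK,EMT,Duursma15,Det}, and Tian \cite{Tian26} recently proved that nonlinear codes do no better. For $k<d$, the best known constructions are the cascade codes of Elyasi and Mohajer \cite{Cascade}, who conjectured that they are optimal, and the moulin codes of Duursma, Li and Wang \cite{Moulin}, which have the same parameters. Matching converses are known for $k\le3$ and at an interior point for $k=4$ \cite{Sasidharan,Senthoor}, and on the segment next to the MSR point, where \eqref{eq:cutset} is tight \cite{Cascade}. To our knowledge, the whole tradeoff of unrestricted codes was not known for any system with $4\le k<d$.

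We determine this tradeoff for all systems with $k\le6$, and for every $k$ once $d$ is large enough. We also determine most of it for all the other systems. Our starting point is the ordered repair bound of Duursma \cite{Duursma15}, used together with conditionally independent auxiliary variables as in Tian's proof \cite{Tian26}. For $k=d$ these tools give a telescoping sum. For $k<d$ they leave additional terms, which account for the powers of $d-k$ in the cascade parameters. Our contribution is a method for bounding these terms exactly.

Section~\ref{sec:Model} gives the model and the main theorem, and Section~\ref{sec:Examples} illustrates it. Section~\ref{sec:Obs} derives the basic inequalities. The first three segments of the tradeoff are treated in Section~\ref{sec:Low} and the others in Section~\ref{sec:High}. Section~\ref{sec:Capacity} deduces the capacity, and Section~\ref{sec:Conclusion} describes what remains open.

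\section{Motivation and Model}\label{sec:Model}

All random variables have finite alphabets. We write $[a]=\{1,\dots,a\}$ and $x^+=\max\{x,0\}$, and we assume $2\le k\le d<n$.

\begin{definition}[Exact-Repair Code]
An $(n,k,d)$ exact-repair code with parameters $(\alpha,\beta,F)$ consists of a file $X$ with $H(X)=F$ and functions $W_1,\dots,W_n$ of $X$ with $H(W_j)\le\alpha$. Any $k$ of the $W_j$ determine $X$. For every node $i$ and every set of $d$ other nodes, each of these nodes can compute from its content a message of entropy at most $\beta$, so that the $d$ messages determine $W_i$.
\end{definition}

The following quantities are used throughout:
\[
q=d-k,\qquad r=q+1,\qquad \delta=\alpha-r\beta,\qquad D=k\alpha-F .
\]
By \cite[Th.~1]{Cascade}, for each \emph{mode} $\mu\in[k]$ there is an $(n,k,d)$ exact-repair code, over any field with at least $n$ elements, whose parameters in field symbols are
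\begin{equation}\label{eq:cascade}
\alpha_\mu=\sum_{u=0}^{\mu}q^{\mu-u}\binom ku,\qquad
\beta_\mu=\sum_{u=1}^{\mu}q^{\mu-u}\binom{k-1}{u-1},\qquad
F_\mu=k\alpha_\mu-\binom{k}{\mu+1},
\end{equation}
where $0^0=1$. Mode $1$ is the MBR point and mode $k$ is the MSR point. We also allow the trivial mode $\mu=0$. By Pascal's rule, mode $\mu$ has $\delta=\binom{k-1}{\mu}$ and $D=\binom k{\mu+1}$.

For $1\le m\le k-1$, consider the inequality
\begin{equation}\tag{$\mathrm I_m$}
\beta\ \ge\ \bar\beta:=\sum_{\lambda=1}^m\omega_\lambda\,(k\delta-\lambda D),
\qquad\text{where}\quad
\omega_\lambda=\sum_{g=0}^{\lambda-1}r^g\binom{\lambda-1}{g}\Big/\binom{k}{g+2}.
\end{equation}
It is an equality at the modes $\mu=m-1$ and $\mu=m$. Indeed, there $k\delta-\lambda D=(\mu+1-\lambda)\binom k{\mu+1}$, so
\[
\bar\beta=\sum_{g=0}^{\mu-1} r^g\binom{\mu+1}{g+2}\binom k{\mu+1}\Big/\binom k{g+2}
=\sum_{g=0}^{\mu-1} (q+1)^g\binom{k-2-g}{\mu-1-g}=\beta_\mu
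\]
by Vandermonde's identity. Thus $(\mathrm I_m)$ says that no code lies below the $m$-th segment of the cascade tradeoff. Equivalently, it reads
\begin{equation}\label{eq:Bm}
F\le B_m(\alpha,\beta):=
\frac{k\alpha\sum_{\lambda\le m}(\lambda-1)\omega_\lambda+\beta\bigl(1+kr\sum_{\lambda\le m}\omega_\lambda\bigr)}{\sum_{\lambda\le m}\lambda\omega_\lambda}.
\end{equation}

\begin{theorem}\label{th:main}
Let $1\le m\le k-1$. Every $(n,k,d)$ exact-repair code, linear or not, satisfies $(\mathrm I_m)$ in each of the following cases:
\begin{enumerate}
\item $m\le3$ or $m=k-1$;
\item $k\le 6$;
\item $d\ge d_0(k)$, where $d_0(k)$ depends only on $k$.
\end{enumerate}
\end{theorem}

We make two standard reductions. By discarding nodes, we assume $n=d+1=k+r$, and we write $S_{ji}$ for the message from node $j$ to node $i$. By storing $n!$ independent files, one for each permutation of the nodes \cite{Tian433}, we assume that the code is \emph{symmetric}: permuting the nodes leaves the joint law of all the $W_j$ and $S_{ji}$ unchanged, up to relabeling their alphabets. This multiplies $\alpha,\beta,F$ by the same factor. Since $B_m$ has nonnegative coefficients, we may then take $\alpha=H(W_j)$ and $\beta=H(S_{ji})$. We write $W_U=(W_i)_{i\in U}$ and $W_{<j}=W_{[j-1]}$.

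\section{Examples}\label{sec:Examples}

\begin{example}
For $k=4$ and $d=5$, the cascade codes have $(\alpha,\beta,F)$ equal to $(5,1,14)$, $(11,4,40)$, $(15,7,59)$ and $(16,8,64)$. For every $n\ge6$, the achievable region is given by
\[
F\le14\beta,\qquad 9F\le16\alpha+46\beta,\qquad 17F\le44\alpha+49\beta,\qquad F\le3\alpha+2\beta,\qquad F\le4\alpha .
\]
The first three inequalities are $(\mathrm I_1)$, $(\mathrm I_2)$ and $(\mathrm I_3)$. The last two come from \eqref{eq:cutset}.
\end{example}

\begin{example}
In a $(9,6,8)$ DSS, the tradeoff has six corner points:
\[
(8,1,33),\ \ (31,7,166),\ \ (82,24,477),\ \ (179,58,1068),\ \ (364,121,2183),\ \ (729,243,4374).
\]
For instance, with $\alpha=31$ and $\beta=7$, functional repair allows a file of size $173$, whereas the largest file under exact repair has size $166$.
\end{example}

The formulas \eqref{eq:cascade} can be read as a count. Fix $k$ of the nodes that a given node may have to help. For each subset $U$ of them, imagine that the node stores $q^{\mu-|U|}$ packets if $|U|\le\mu$, and that it sends these packets to the members of $U$ and not to the other fixed nodes. The node then stores $\alpha_\mu$ packets and sends $\beta_\mu$ to each fixed node. A general code has no such packets, so we compare it with this picture through information quantities.

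\section{Observations of a Storage Node}\label{sec:Obs}

\subsection{The Basic Inequality}

Take a node, call its content $W$, and number the other nodes as its \emph{targets} $1,\dots,d$. Let $S_i$ be its message to target $i$. By symmetry, the law of $(W,S_1,\dots,S_d)$ does not depend on these choices. For node $j$, we number the targets in increasing order, so that target $i$ is node $i$ when $i<j$.

\begin{definition}[Observation]
An \emph{observation} is a random variable $Y$ jointly distributed with $W$. For integers $0\le a\le k$ and $\lambda\ge0$, its \emph{value} and the largest value are
\[
v_a^\lambda(Y)=\sum_{i=1}^a I(S_i;Y)-\lambda I(W;Y),\qquad
f_a(\lambda)=\max_Y v_a^\lambda(Y).
\]
We put $\Phi_a(\lambda)=\sum_{j=0}^a f_j(\lambda)$.
\end{definition}

Maximizations of this kind describe the Gray--Wyner region \cite{GW}, and the maximum is attained by the usual Carath\'eodory argument. We define $v_a^\lambda(Y|E)$ by conditioning every term on $E$. It is nondecreasing in $a$, nonincreasing in $\lambda$, and obeys the chain rule $v_a^\lambda(E,Y)=v_a^\lambda(E)+v_a^\lambda(Y|E)$. Clearly $f_a(\lambda)\ge0$, $f_a(0)=a\beta$, and $f_a(\lambda)=0$ for $a\le\lambda$.

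The value of an observation depends only on the channel from $W$ to $Y$. We can therefore \emph{attach} an observation found at one node to any other node, by passing the content of that node through the same channel with fresh randomness. This is the conditional copy of Zhang and Yeung \cite{ZY}. The proof of the next lemma follows \cite{Duursma15} and \cite[Lemmas 1 and 2]{Tian26}, but allows arbitrary observations.

\begin{lemma}\label{lem:basic}
Attach an observation $Y_j$ to each node $j$, and let $O_j=(W_{<j},Y_1,\dots,Y_n)$, regarded as an observation of node $j$. For $1\le a\le k$ and $\lambda\ge1$,
\begin{equation}\label{eq:sweep}
\sum_{j=1}^{a}v_{j-1}^{\lambda-1}(O_j)+\sum_{j=a+1}^{k}v_a^\lambda(O_j)\ \ge\
a\delta-\lambda D+\sum_{j=1}^{a}v_{j-1}^{\lambda}(Y_j)+\sum_{j=a+1}^{n}v_a^\lambda(Y_j).
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $i\le k$ and $R_{ij}=(S_{li})_{i<l<j}$. Since $O_i$ and the messages $S_{ji}$ with $j>i$ determine $W_i$, the chain rule gives
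\begin{equation}\label{eq:chain}
H(W_i|O_i)=\sum_{j>i}\bigl[H(S_{ji}|O_i,R_{ij})-H(S_{ji}|O_i,W_i,R_{ij})\bigr].
\end{equation}
The first entropy in the bracket is at most $H(S_{ji}|Y_j)$. The second is at least $H(S_{ji}|O_j)$, which is zero for $j>k$. Hence
\begin{equation}\label{eq:col}
\delta+\sum_{j>i}I(S_{ji};Y_j)\le I(W_i;O_i)+\sum_{j=i+1}^kI(S_{ji};O_j).
\end{equation}
Next, the $Y_j$ are independent given $X$, so
\begin{equation}\label{eq:dim}
\sum_{j=1}^kI(W_j;O_j)=D+I(X;Y_1,\dots,Y_n)\le D+\sum_{j=1}^nI(W_j;Y_j).
\end{equation}
Adding $\lambda$ times \eqref{eq:dim} to the sum of \eqref{eq:col} over $i\le a$ gives \eqref{eq:sweep}.
\end{IEEEproof}

For $a<j\le k$, let $h_{a,j}(\lambda)$ be the supremum of $v_a^\lambda(O)$ over the observations $O$ of node $j$ that are jointly distributed with the whole code and determine $W_{<j}$. Note that $h_{a,j}(\lambda)\le f_a(\lambda)$. Choosing each $Y_j$ optimally in \eqref{eq:sweep}, we get
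\begin{equation}\label{eq:rec}
\Phi_{a-1}(\lambda-1)\ge a\delta-\lambda D+\Phi_{a-1}(\lambda)+(n-a)f_a(\lambda)-\sum_{j=a+1}^kh_{a,j}(\lambda).
\end{equation}
We will use \eqref{eq:rec} to descend from $\lambda=m$ to $\lambda=0$, where $f_a(0)=a\beta$.

\subsection{Reference Values}

Fix $m$. There are unique real numbers $c_{m-1}$ and $c_m$, possibly negative, such that
\[
\delta=\sum_\mu c_\mu\binom{k-1}{\mu},\qquad D=\sum_\mu c_\mu\binom{k}{\mu+1},
\]
where $c_\mu=0$ for all other $\mu$. Put $w_u=\sum_{\mu\ge u}c_\mu q^{\mu-u}$, so that $w_{u-1}+w_u=rw_u+c_{u-1}$. In the picture of Section~\ref{sec:Examples}, $w_{|U|}$ is the number of packets that belong to the set $U$. We define
\begin{align*}
\bar f_a(\lambda)&=\sum_{U\subseteq[k]}w_{|U|}\bigl(|U\cap[a]|-\lambda\bigr)^+,\qquad
\bar\Phi_a(\lambda)=\sum_{j=0}^a\bar f_j(\lambda),\\
\bar h_{a,j}(\lambda)&=\bar f_a(\lambda)-\sum_{U\subseteq[j-1]}c_{|U|}\bigl(\lambda-|U\cap[a]|\bigr)^+ .
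\end{align*}
The symbol $\Delta$ denotes a quantity minus its barred reference value. Since $\bar\beta$ is linear in $(\delta,D)$, we have $\bar f_a(0)=a\sum_\mu c_\mu\beta_\mu=a\bar\beta$. So $\Delta f_a(0)=a\Delta\beta$, and our goal is $\Delta\beta\ge0$. Also, $\Delta f_a(\lambda)=0$ for $a\le\lambda$, and $\Delta f_a(m)=f_a(m)\ge0$.

\begin{lemma}\label{lem:ref}
Let $1\le a\le k$, $1\le\lambda\le m$ and $\ell_a(\lambda)=\sum_{T\subseteq[k]}c_{|T|-1}(\lambda-|T\cap[a]|)^+$. Then
\begin{equation}\label{eq:ref}
\bar\Phi_{a-1}(\lambda-1)=a\delta-\lambda D+\bar\Phi_{a-1}(\lambda)+r\bar f_a(\lambda)+\ell_a(\lambda).
\end{equation}
Moreover, $\ell_a(\lambda)=\sum_{j=a+1}^k\bigl(\bar f_a(\lambda)-\bar h_{a,j}(\lambda)\bigr)$, and $\ell_a(\lambda)=0$ if $a\ge k-m+\lambda$.
\end{lemma}
\begin{IEEEproof}
The difference $\bar f_{j-1}(\lambda-1)-\bar f_{j-1}(\lambda)$ is the sum of $w_{|U|}$ over the sets with $|U\cap[j-1]|\ge\lambda$. Pairing each such set $T\ni j$ with $T\setminus\{j\}$ and summing over $j\le a$, we obtain
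\[
\bar\Phi_{a-1}(\lambda-1)-\bar\Phi_{a-1}(\lambda)=\sum_{T\subseteq[k]}\bigl(rw_{|T|}+c_{|T|-1}\bigr)\bigl(|T\cap[a]|-\lambda\bigr)^+ .
\]
This is \eqref{eq:ref}, because $a\delta-\lambda D=\sum_Tc_{|T|-1}(|T\cap[a]|-\lambda)$. A set $T$ that contributes to $\ell_a(\lambda)$ has $|T|\ge m\ge\lambda$, so its largest element $j$ exceeds $a$. Writing $T=U\cup\{j\}$ gives the second claim. The third follows from $|T\cap[a]|\ge m-(k-a)$.
\end{IEEEproof}

Subtracting \eqref{eq:ref} from \eqref{eq:rec} gives, for $1\le\lambda\le m$,
\begin{equation}\label{eq:dev}
\Delta\Phi_{a-1}(\lambda-1)\ge\Delta\Phi_{a-1}(\lambda)+(n-a)\Delta f_a(\lambda)-\sum_{j=a+1}^k\Delta h_{a,j}(\lambda).
\end{equation}
If we first use $h_{a,j}\le f_a$ in \eqref{eq:rec}, we get instead
\begin{equation}\label{eq:dev0}
\Delta\Phi_{a-1}(\lambda-1)\ge\Delta\Phi_{a-1}(\lambda)+r\Delta f_a(\lambda)\qquad\text{for }k-m+\lambda\le a\le k.
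\end{equation}

\begin{proposition}\label{prop:easy}
Inequality $(\mathrm I_m)$ holds if $m=1$, or $m=k-1$, or $d=k$.
\end{proposition}
\begin{IEEEproof}
Take $a=k-m+\lambda$ in \eqref{eq:dev0}. For $\lambda=m$ the right side is nonnegative, which settles $m=1$. For every $\lambda$, it equals $\Delta\Phi_a(\lambda)$ if $d=k$, and $r\Delta\Phi_a(\lambda)$ if $m=k-1$. Descending in $\lambda$, we reach $\Delta\Phi_{k-m}(0)\ge0$.
\end{IEEEproof}

The case $m=1$ is part of \eqref{eq:cutset}, and the case $d=k$ is Tian's theorem \cite{Tian26}. In the other cases, the sum $\Delta\Phi_a(\lambda)$ may be nonnegative while its last term, which is multiplied by $r$, is negative. We will avoid this by choosing $a$ where a deviation is largest. That index may be outside the range of \eqref{eq:dev0}, so we need better bounds on $h_{a,j}$.

\subsection{The First Step of the Descent}

From now on, $m\ge2$. For $j\le k$ let $z_j=I(W_j;W_{<j})$ and $D_a=\sum_{j\le a}z_j=a\alpha-H(W_{[a]})$, so that $D_k=D$. For $j\ge2$ let $e_j=I(S_{ji};W_{<j})$, which is the same for all $i<j$. Their reference values are
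\[
\bar z_j=\sum_\mu c_\mu\binom{j-1}{\mu},\qquad
\bar D_a=\sum_\mu c_\mu\binom{a}{\mu+1},\qquad
\bar e_j=\sum_\mu c_\mu\binom{j-2}{\mu-1}=\bar z_j-\bar z_{j-1}.
\]
We introduce the slacks
\[
s_a=z_a+\sum_{j=a+1}^ke_j-\delta,\qquad g_j=f_{j-1}(m-1)-v_{j-1}^{m-1}(W_{<j}),
\]
and put $G=\sum_{j\le k}g_j$ and $\tau=G+\sum_{j\le k}s_j$. We have $g_j\ge0$ by definition, and $s_a\ge0$ by \eqref{eq:col} with constant observations.

\begin{lemma}\label{lem:first}
For $1\le a\le k$,
\begin{equation}\label{eq:ode}
a(\Delta z_a-s_a)=m\Delta D_a+\Delta\Phi_{a-1}(m-1)-\sum_{j\le a}(s_j+g_j).
\end{equation}
Moreover, $\Delta z_k=s_k$ and $\Delta\Phi_{k-1}(m-1)=\tau$. For $a<j\le k$ and $\lambda\ge m-1$,
\begin{equation}\label{eq:htop}
\Delta h_{a,j}(\lambda)\le a\Delta e_j-\lambda\Delta z_j+g_j .
\end{equation}
Finally,
\begin{equation}\label{eq:second}
\Delta\Phi_{a-1}(m-2)\ge2\Delta\Phi_a(m-1)+(n-a-2)\Delta f_a(m-1)+\Delta D_a-\sum_{j\le a}s_j-G.
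\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $L_a=a(z_a-s_a)-mD_a$ and $L_0=0$. Since $(z_j-s_j)-(z_{j-1}-s_{j-1})=e_j$, we have
\[
L_j-L_{j-1}=v_{j-1}^{m-1}(W_{<j})-s_j=f_{j-1}(m-1)-g_j-s_j .
\]
Sum this over $j\le a$ and subtract $a\bar z_a-m\bar D_a=c_m\binom a{m+1}=\bar\Phi_{a-1}(m-1)$. This gives \eqref{eq:ode}. Since $\bar z_k=\delta$, we have
\begin{equation}\label{eq:ze}
\Delta z_a-s_a=-\sum_{j=a+1}^k\Delta e_j .
\end{equation}
The two identities follow by taking $a=k$, as $\Delta D_k=0$.

If $O$ determines $W_{<j}$, then
\[
v_a^\lambda(O)-v_a^\lambda(W_{<j})=v_a^\lambda(O|W_{<j})\le v_{j-1}^{m-1}(O|W_{<j})\le g_j,
\]
and $v_a^\lambda(W_{<j})=ae_j-\lambda z_j$. For $\lambda\ge m-1$, only the $m$-subsets of $[a]$ can contribute to $\bar f_a(\lambda)$, and $w_m=c_m$. Hence $\bar h_{a,j}(\lambda)=\sum_{U\subseteq[j-1]}c_{|U|}(|U\cap[a]|-\lambda)=a\bar e_j-\lambda\bar z_j$. This proves \eqref{eq:htop}.

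By \eqref{eq:htop} and \eqref{eq:ze},
\[
-\sum_{j=a+1}^k\Delta h_{a,j}(m-1)\ge a(\Delta z_a-s_a)-(m-1)\Delta D_a-\sum_{j=a+1}^kg_j .
\]
Inserting this and \eqref{eq:ode} into \eqref{eq:dev} with $\lambda=m-1$ gives \eqref{eq:second}.
\end{IEEEproof}

\section{Segments with $m\le3$}\label{sec:Low}

For the last step of the descent we use a trapezoid of repair messages, as in \cite{Shah,Sasidharan}.

\begin{lemma}
For $2\le a\le k$,
\begin{equation}\label{eq:row}
\binom a2\Delta\beta\ge\Delta\Phi_{a}(1)+q\Delta f_a(1)+\Delta D_{k-a}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Every observation satisfies $\sum_{i\le j}H(S_i|Y)+I(W;Y)\ge H(S_1,\dots,S_j)$. Thus $H(S_1,\dots,S_j)\le j\beta-f_j(1)$. Given $W_{a+1},\dots,W_k$, the messages $S_{ji}$ with $i<j\le a$, together with those with $i\le a$ and $j>k$, determine $W_1,\dots,W_a$ one after another. Therefore,
\[
a\alpha-D+D_{k-a}=H(W_{[a]}|W_{a+1},\dots,W_k)\le\binom a2\beta-\Phi_{a-1}(1)+r\bigl(a\beta-f_a(1)\bigr).
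\]
Now subtract \eqref{eq:ref} with $\lambda=1$, where $\ell_a(1)=\bar D_{k-a}$.
\end{IEEEproof}

The terms $\Delta D_a$ in \eqref{eq:second} and \eqref{eq:row} may be negative. We control them by
\[
M=\max_{m\le a\le k-1}\Delta\Phi_a(m-1).
\]
By Lemma~\ref{lem:first}, $M\ge\tau\ge0$. So $\Delta\Phi_a(m-1)\le M$ for all $0\le a\le k-1$.

\begin{lemma}\label{lem:budget}
For $0\le a\le k$, we have $\Delta D_a\ge\sum_{j\le a}s_j+G/2-M$.
\end{lemma}
\begin{IEEEproof}
Let $y_a=\Delta D_a+M-\sum_{j\le a}s_j-G/2$. Since $M\ge\tau$, we have $y_k\ge0$. We also have $y_a\ge0$ for $a<m$, because then $\bar D_a=0$. For $a\ge m$, equation \eqref{eq:ode} gives
\[
a(y_a-y_{a-1})=a(\Delta z_a-s_a)\le my_a-(m-1)\Bigl(M-\sum_{j\le a}s_j\Bigr)+\frac m2G\le my_a,
\]
where we used $M-\sum_{j\le a}s_j\ge G$ and $m\ge2$. So $y_{a-1}\ge(1-m/a)y_a$, and the claim follows by downward induction.
\end{IEEEproof}

\begin{proposition}\label{prop:low}
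Inequality $(\mathrm I_m)$ holds for $m=2$ and $m=3$.
\end{proposition}
\begin{IEEEproof}
Let $a$ attain the maximum $M$. Then $\Delta f_a(m-1)\ge0$. If $m=2$, then \eqref{eq:row} and Lemma~\ref{lem:budget} give $\binom a2\Delta\beta\ge M-M=0$.

Let $m=3$. Since $n-a\ge2$, inequality \eqref{eq:second} and Lemma~\ref{lem:budget} give $\Delta\Phi_{a-1}(1)\ge M-G/2\ge0$. Choose $b\in\{2,\dots,k\}$ that maximizes $\Delta\Phi_b(1)$. Then $\Delta\Phi_b(1)\ge M-G/2$. As $\Delta\Phi_1(1)=0$, we also have $\Delta f_b(1)\ge0$. By \eqref{eq:row} and Lemma~\ref{lem:budget},
\[
\binom b2\Delta\beta\ge(M-G/2)+(G/2-M)=0 .
\]
\end{IEEEproof}

Propositions~\ref{prop:easy} and~\ref{prop:low} prove the first case of Theorem~\ref{th:main}.

\section{Segments with $m>3$}\label{sec:High}

\subsection{Systems with $k\le6$}

For $k\le 6$, only $k=6$, $m=4$ and $r\ge2$ remains. We need one more inequality.

\begin{lemma}\label{lem:six}
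If $k=6$ and $m=4$, then $\Delta\beta\ge r^2\Delta f_3(2)+(3r+1)\Delta D_4-rG$.
\end{lemma}
\begin{IEEEproof}
Let $E=(W_4,W_5,W_6)$ and $J=I(S_{31};S_{32}|E)$. Given $W_3$ and $E$, the messages $S_{21}$ and $S_{j1},S_{j2}$ for $j>6$ determine $W_1$ and $W_2$. By symmetry, $2\alpha-D+D_4\le\beta+r(2\beta-J)$, that is,
\[
\beta\ge2\delta-D+D_4+rJ .
\]

Attach an observation $Y$ attaining $f_3(2)$ to each node $j>6$, and for $i\le3$ let $O_i=(E,W_{<i},Y_7,\dots,Y_n)$. Use \eqref{eq:chain} with nodes $4,5,6$ placed first. When $j\le3$, bound its first entropy by $H(S_{ji}|E)$. Summing over $i\le3$ and writing $Z=\sum_{i\le3}I(W_i;O_i)$, we get
\[
3\delta+r\sum_{i\le3}I(S_i;Y)\le Z+\sum_{i<j\le3}I(S_{ji};O_j|E)\le Z+J+\sum_{j\le3}I(W_j;O_j|E)=2Z+J-3z_4 .
\]
As in \eqref{eq:dim}, $Z\le D-D_3+rI(W;Y)$. Hence
\[
J\ge3\delta-2D+3D_4-D_3+rf_3(2).
\]

By \eqref{eq:ref}, $\bar\beta=2\delta-D+\bar D_4+r\bar f_2(1)$ and $\bar f_2(1)=3\delta-2D+3\bar D_4+r\bar f_3(2)$, since $\ell_3(2)=3c_3=3\bar D_4$. Finally $D_3\le G$, because $g_j=-v_{j-1}^3(W_{<j})\ge z_j$ for $j\le3$. The lemma follows.
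\end{IEEEproof}

\begin{proposition}\label{prop:six}
Inequality $(\mathrm I_4)$ holds for $k=6$ and $r\ge2$.
\end{proposition}
\begin{IEEEproof}
Put $A=\Delta f_4(3)$, $t=(-\Delta D_4)^+$, $\sigma=s_5+s_6$ and $\sigma'=\tau-\sigma\ge G$. From \eqref{eq:ode} with $a=5$ and $\Delta D_5=-s_6$, we get $5t\le A^++4\sigma$. Inequality \eqref{eq:dev0} with $(a,\lambda)=(5,3),(4,2),(3,1)$ reads
\begin{equation}\label{eq:three}
\Delta\Phi_4(2)\ge r\tau-qA,\qquad
\Delta\Phi_3(1)\ge r\Delta\Phi_4(2)-q\Delta f_3(2),\qquad
3\Delta\beta\ge r\Delta\Phi_3(1)-q\Delta f_2(1).
\end{equation}

Suppose that $\Delta\beta<0$. By \eqref{eq:row} with $a=2$ and by Lemma~\ref{lem:six},
\begin{equation}\label{eq:upper}
\Delta f_2(1)<\frac tr,\qquad \Delta f_3(2)<\frac{(3r+1)t+r\sigma'}{r^2}\le\frac74t+\frac12\sigma' .
\end{equation}
Inserting these bounds into \eqref{eq:three} and using $r\ge2$, we obtain
\begin{equation}\label{eq:contra}
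r\tau<qA+\frac{q(3r+2)}{r^3}\,t+\frac q{r^2}\,\sigma'\le qA+t+\frac14\sigma' .
\end{equation}
On the other hand, \eqref{eq:second} with $a=4$ gives $\Delta f_3(2)\ge(r+2)A-t-\sigma'$. With \eqref{eq:upper}, this yields
\[
4A^+\le\frac{11}4t+\frac32\sigma'\le\frac{11}{20}A^++\frac{11}5\tau,
\]
so $A^+\le\frac23\tau$. Then $t+\frac14\sigma'\le\frac2{15}\tau+\frac45\tau\le\tau$. Thus \eqref{eq:contra} gives $r\tau<q\tau+\tau$, a contradiction.
\end{IEEEproof}

This proves the second case of Theorem~\ref{th:main}.

\subsection{Systems with Large Repair Degree}

Let $2\le m\le k-1$ and
\[
\eta_\lambda=\max_{\lambda<a\le k}\Delta f_a(\lambda),\qquad 0\le\lambda\le m-1 .
\]
We will show that $\Delta h_{a,j}(\lambda)$ is at most a multiple of $\eta_\lambda$ that does not depend on $r$. For large $r$, the term $(n-a)\Delta f_a(\lambda)$ in \eqref{eq:dev} then dominates at the maximizing index. To bound $h_{a,j}$, we construct observations that approximately play the role of the packets in Section~\ref{sec:Examples}.

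Given a scale $\eta\ge0$, we write $x\lesssim y$ if $x\le y+C\eta$, where $C$ depends only on $k$. In particular, $C$ depends neither on $d$ nor on the code. We write $x\approx y$ if $x\lesssim y\lesssim x$. For a set $U\subseteq[k]$ of size $u\ge1$, let
\[
\gamma_u=\sum_{U\subseteq U'\subseteq[k]}w_{|U'|}=\bar f_u(u-1).
\]
Note that $\gamma_m=c_m$.

\begin{definition}[Type]
An observation $Y$ \emph{lies in} $S_i$ if $I(W;Y|S_i)\approx0$. It has \emph{type} $U$ if it lies in $S_i$ for every target $i\in U$ and $I(W;Y)\approx\gamma_{|U|}$.
\end{definition}

We first find observations of the largest type.

\begin{lemma}\label{lem:top}
We have $\eta_{m-1}\ge0$. At scale $\eta_{m-1}$, the following hold.
\begin{enumerate}
\item $\tau\approx0$, $f_k(m)\approx0$, and $\Delta z_j\approx0$, $\Delta e_j\approx0$ for all $j\le k$.
\item $I(S_{jl};W_V)\approx0$ whenever $|V|\le k-1$ and $j,l\notin V$.
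\item Let $U$ be a set of $m-1$ or $m$ nodes and $j\notin U$. Some function $Q_U$ of $W_U$, as an observation of node $j$, lies in $S_{ji}$ for all $i\in U$ and has $I(W_j;Q_U)\approx c_{|U|}$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
1) The numbers $\Delta f_a(m-1)$ with $m\le a\le k-1$ are at most $\eta_{m-1}$, and their sum is $\tau\ge0$. So $\eta_{m-1}\ge0$, $\tau\approx0$, and each of these numbers is $\approx0$. Starting from $\Delta D_k=0$, equation \eqref{eq:ode} gives $\Delta z_a\approx0$ for $a=k,\dots,1$ in turn. Then \eqref{eq:ze} gives $\Delta e_j\approx0$. Finally, $f_k(m)\le\tau$ by \eqref{eq:dev0} with $(a,\lambda)=(k,m)$.

2) We have $\alpha-z_k=H(W_k|W_{<k})\le rH(S_{k+1,k}|W_{<k})$. Hence $I(S_{k+1,k};W_{<k})\le s_k$, and the claim follows by symmetry.

3) Recall that
\[
\bar z_m=\bar e_m=c_{m-1},\qquad \bar z_{m+1}=mc_{m-1}+c_m,\qquad \bar e_{m+1}=(m-1)c_{m-1}+c_m .
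\]
For $|U|=m-1$ take $Q_U=W_U$. Then $I(W_j;Q_U)=z_m$ and $I(W_j;Q_U|S_{ji})=z_m-e_m\approx0$.

For $|U|=m$ we may assume $U=[m]$ and $j=m+1$. Let $i^*$ be the successor of $i$ on the cycle $1\to2\to\dots\to m\to1$, and let $Q=(S_{ii^*})_{i\in U}$. We pass from $W_U$ to $Q$ by replacing each $W_i$ with $S_{ii^*}$, one at a time. If $i,i^*\in V\subseteq[m+1]$ and $E,E'$ are functions of $W_{V\setminus\{i\}}$, then
\begin{equation}\label{eq:replace}
I(E;W_i,E')-I(E;S_{ii^*},E')\le I(W_i;W_{V\setminus\{i\}}|S_{ii^*})=z_{|V|}-e_{|V|}.
\end{equation}
The right side is $\approx0$ for $|V|=m$ and $\approx c_{m-1}$ for $|V|=m+1$.

We first bound $I(S_{j1};Q)$ from below. With constant observations, $s_1$ is the total loss in passing from \eqref{eq:chain} to \eqref{eq:col} for $i=1$. Therefore,
\[
H(S_{j1}|W_1,S_{21},\dots,S_{m1})\le H(S_{j1}|W_U)+s_1 .
\]
So replacing $W_m$ by $S_{m1}$ first lowers $I(S_{j1};W_U)=e_{m+1}$ by at most $s_1\approx0$. By \eqref{eq:replace}, each of the other $m-1$ replacements lowers it by $\lesssim c_{m-1}$. Thus $I(S_{j1};Q)\gtrsim c_m$. By cyclic symmetry, $I(S_{ji};Q)\gtrsim c_m$ for all $i\in U$.

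We next bound $I(W_j;Q)$ from above. Let $R$ be the data that remain from the nodes of $U\setminus\{i\}$ when $W_i$ is replaced. This replacement lowers the information about $W_j$ by
\[
I(W_j;W_i|S_{ii^*},R)=I(W_i;W_j,R|S_{ii^*})-I(W_i;R|S_{ii^*}).
\]
The last term is at most $z_m-e_m\approx0$. The pair $(W_j,R)$ determines $R'=\bigl(W_j,(S_{ll^*})_{l\in U\setminus\{i,i^*\}}\bigr)$. The set $V=[m+1]\setminus\{i^*\}$ contains both $l$ and $l^*$ for each $l$ that occurs in $R'$. Repeated use of \eqref{eq:replace} with this $V$ gives $I(W_i;R')\gtrsim z_m\approx c_{m-1}$, while $I(S_{ii^*};R')\approx0$ by part 2). Hence $I(W_i;W_j,R|S_{ii^*})\gtrsim c_{m-1}$. Summing over the $m$ replacements, we get $I(W_j;Q)\lesssim z_{m+1}-mc_{m-1}\approx c_m$.

Since $I(S_{ji};Q)\le I(W_j;Q)$, both are $\approx c_m$, and we take $Q_U=Q$.
\end{IEEEproof}

For $1\le\lambda\le m-1$, we consider the following statement.
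\begin{quote}
$(\mathrm H_\lambda)$: We have $\eta_\lambda\ge\eta_{\lambda+1}\ge\dots\ge\eta_{m-1}\ge0$, and at scale $\eta_\lambda$ there is an observation of type $[u]$ for each $u$ with $\lambda<u\le m$.
\end{quote}
Lemma~\ref{lem:top} gives $(\mathrm H_{m-1})$. In the next two lemmas we assume $(\mathrm H_\lambda)$ and work at scale $\eta_\lambda$. The conclusions of Lemma~\ref{lem:top} hold at this scale, and
\begin{equation}\label{eq:fupper}
f_a(u)\lesssim\bar f_a(u)\qquad\text{for all }a\le k\text{ and }\lambda\le u\le m .
\end{equation}

We use four rules. In each of them, $Y$ is independent of $(E,E')$ given $W$.
\begin{itemize}
\item[(R1)] $I(W;Y|E)-I(W;Y|E,E')=I(Y;E'|E)\ge0$.
\item[(R2)] If $Y$ lies in $S_i$, then $I(S_i;Y|E)\approx I(W;Y|E)$.
\item[(R3)] If $Y$ lies in $S_i$, then $I(Y;E'|E)\lesssim I(S_i;E'|E)$.
\item[(R4)] If $E$ has type $U$ with $\lambda<|U|\le m$, and $Y$ lies in $S_i$ for all $i\in U$, then $I(W;Y|E,E')\approx0$.
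\end{itemize}
Rule (R1) is immediate from the conditional independence. Rules (R2) and (R3) hold because $I(W;Y|E,S_i)$ and $I(Y;E'|E,S_i)$ are both at most $I(W;Y|S_i)$. For (R4), renumber the targets so that $U=[u]$. By (R2) and \eqref{eq:fupper},
\[
\gamma_u+I(W;Y|E)\approx v_u^{u-1}(E,Y)\le f_u(u-1)\lesssim\gamma_u .
\]
So $I(W;Y|E)\approx0$, and (R1) allows us to add $E'$.

For each $U\subseteq[k]$ with $\lambda<|U|\le m$, take an observation $P_U$ of type $U$. These exist by symmetry. Take them independent given $W$, and let $P$ be their collection. Order the sets in any way that puts larger sets first, and let $P_{<U}$ consist of the observations that precede $P_U$.

\begin{lemma}\label{lem:packets}
Assume $(\mathrm H_\lambda)$. For every such $U$,
\begin{equation}\label{eq:packets}
I(W;P_U|P_{<U})\approx w_{|U|},\qquad I(S_i;P_U|P_{<U})\approx0\quad\text{for }i\in[k]\setminus U .
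\end{equation}
Moreover, $\Delta f_a(\lambda)\approx0$ for all $a\le k$, and $v_k^\lambda(O|P)\lesssim0$ for every random variable $O$.
\end{lemma}
\begin{IEEEproof}
Denote the two quantities in \eqref{eq:packets} by $x_U$ and $\epsilon_{U,i}$. We use downward induction on $u$, assuming $x_U\approx w_{|U|}$ for $|U|>u$. By the chain rule and (R2),
\[
v_k^u\bigl((P_U)_{|U|\ge u}\bigr)\approx\sum_{|U|\ge u}\Bigl[(|U|-u)x_U+\sum_{i\notin U}\epsilon_{U,i}\Bigr]
\approx\bar f_k(u)+\sum_{|U|\ge u}\sum_{i\notin U}\epsilon_{U,i}.
\]
By \eqref{eq:fupper}, $\epsilon_{U,i}\approx0$ whenever $|U|\ge u$. Now let $|U|=u$. By (R1),
\[
\gamma_u\approx I(W;P_U)=x_U+\sum_{U'<U}I(P_U;P_{U'}|P_{<U'}).
\]
If $U'\not\supseteq U$, choose $i\in U\setminus U'$. The term of $U'$ is then $\lesssim\epsilon_{U',i}\approx0$ by (R3). If $U'\supsetneq U$, it equals $x_{U'}-I(W;P_{U'}|P_{<U'},P_U)$, which is $\approx w_{|U'|}$ by (R4). The definition of $\gamma_u$ now gives $x_U\approx w_u$.

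Next, keep only the $P_U$ with $|U\cap[a]|>\lambda$. By (R1) and (R2), this collection has value
\[
v_a^\lambda\gtrsim\sum_U\bigl(|U\cap[a]|-\lambda\bigr)^+x_U\approx\bar f_a(\lambda).
\]
With \eqref{eq:fupper}, this shows $\Delta f_a(\lambda)\approx0$. For $a=k$ the collection is $P$, so $v_k^\lambda(O|P)\le f_k(\lambda)-v_k^\lambda(P)\lesssim0$.
\end{IEEEproof}

\begin{lemma}\label{lem:h}
Assume $(\mathrm H_\lambda)$. Then $\Delta h_{a,j}(\nu)\lesssim0$ for $1\le a<j\le k$ and $\lambda\le\nu\le m$.
\end{lemma}
\begin{IEEEproof}
For $\lambda=m-1$, this follows from \eqref{eq:htop} and Lemma~\ref{lem:top}. Let $\lambda\le m-2$, so that $P$ includes the types of sizes $m-1$ and $m$. Let $O$ be an observation of node $j$ that determines $W_{<j}$. Attach $P$ to node $j$, independently of $(X,O)$ given $W=W_j$. Write $v=v_a^\nu$ and $o_U=I(P_U;O|P_{<U})$. By the chain rule,
\[
v(O)=v(O|P)+\sum_U\bigl[v(P_U|P_{<U})-v(P_U|P_{<U},O)\bigr].
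\]
The first term is at most $v_k^\lambda(O|P)\lesssim0$. In the bracket, the terms involving $W$ contribute $-\nu o_U$ by (R1). A target $i\in U\cap[a]$ contributes $\approx o_U$ by (R2). A target $i\in[a]\setminus U$ contributes $\lesssim0$ by \eqref{eq:packets}. Thus,
\[
v(O)\lesssim\sum_U\bigl(|U\cap[a]|-\nu\bigr)o_U .
\]
We have $0\le o_U\le I(W;P_U|P_{<U})\approx w_{|U|}$. By the definition of $\bar h_{a,j}(\nu)$, it therefore suffices to prove
\begin{equation}\label{eq:oU}
o_U\gtrsim c_{|U|}\qquad\text{for }U\subseteq[j-1]\text{ with }|U|\in\{m-1,m\}.
\end{equation}

The variable $Q_U$ of Lemma~\ref{lem:top} is a function of $O$. By (R1) and (R4),
\[
o_U\ge I(P_U;Q_U|P_{<U})=I(W;Q_U)-I(Q_U;P_{<U})-I(W;Q_U|P_{<U},P_U)\approx c_{|U|}-I(Q_U;P_{<U}).
\]
Expand $I(Q_U;P_{<U})=\sum_{U'<U}I(Q_U;P_{U'}|P_{<U'})$. The terms with $U'\not\supseteq U$ are $\approx0$ by (R3) and \eqref{eq:packets}. This proves \eqref{eq:oU} for $|U|=m$.

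Let $|U|=m-1$. Reordering the $m$-sets does not change the collection $P_{<U}$, so in this expansion we may put the sets $U\cup\{l\}$ first. Consider $U'=U\cup\{l\}$, and let $V$ be the set of nodes that form the targets $[k]\setminus\{l\}$. Since $P_{U'}$ lies in $S_l$ and $Q_U$ is a function of $W_V$, rule (R3) gives
\[
I(P_{U'};Q_U|P_{<U'})\lesssim I(S_l;Q_U|P_{<U'})\le I(S_l;W_V)+I(W;P_{<U'}|W_V).
\]
The first term is $\approx0$ by Lemma~\ref{lem:top}. Each set $U''$ that precedes $U'$ has size $m$ and omits $l$. So $W_V$ determines $Q_{U''}$, which has type $U''$. By the chain rule and (R4), the second term is also $\approx0$. This proves \eqref{eq:oU}.
\end{IEEEproof}

\begin{proposition}\label{prop:large}
There is a number $d_0(k)$ such that $(\mathrm I_m)$ holds whenever $d\ge d_0(k)$.
\end{proposition}
\begin{IEEEproof}
Assume $(\mathrm H_\lambda)$, and let $a>\lambda$ attain $\eta_\lambda$. By \eqref{eq:dev} and Lemmas~\ref{lem:packets} and~\ref{lem:h}, there is a constant $C$ depending only on $k$ such that
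\[
\sum_{b=\lambda}^{a-1}\Delta f_b(\lambda-1)=\Delta\Phi_{a-1}(\lambda-1)\ge(r-C)\eta_\lambda .
\]
The sum has between $1$ and $k$ terms, each at most $\eta_{\lambda-1}$. If $r\ge2\max\{C,k\}$, it follows that
\begin{equation}\label{eq:growth}
\eta_{\lambda-1}\ge\frac r{2k}\,\eta_\lambda\ge\eta_\lambda\ge0 .
\end{equation}

Suppose $\lambda\ge2$. To obtain $(\mathrm H_{\lambda-1})$, we need an observation of type $[\lambda]$ at scale $\eta_{\lambda-1}$. Use Lemma~\ref{lem:basic} with $a=\lambda+1$, with constant observations at the nodes $j\le a$, and with $P_{[a]}$ attached to each node $j>a$. For $\nu\in\{\lambda,\lambda+1\}$, inequality \eqref{eq:sweep} gives
\begin{equation}\label{eq:new}
v_\lambda^{\nu-1}(O_a)\ge a\delta-\nu D+(n-a)\,v_a^\nu(P_{[a]})-\sum_{j=a+1}^kh_{a,j}(\nu),
\end{equation}
because $v_{j-1}^{\nu-1}(O_j)\le0$ for $j<a$. At scale $\eta_\lambda$ we have $v_a^\nu(P_{[a]})\approx(a-\nu)\gamma_a=\bar f_a(\nu)$. In \eqref{eq:new} this error is multiplied by $n-a\le2r$. By \eqref{eq:growth}, the product is at most a constant, depending only on $k$, times $\eta_{\lambda-1}$. Lemmas~\ref{lem:ref} and~\ref{lem:h} then show that the right side of \eqref{eq:new} is $\gtrsim\bar\Phi_\lambda(\nu-1)-\bar\Phi_\lambda(\nu)$ at scale $\eta_{\lambda-1}$. That is,
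\[
v_\lambda^\lambda(O_a)\gtrsim0,\qquad v_\lambda^{\lambda-1}(O_a)\gtrsim\gamma_\lambda .
\]
Since $v_\lambda^\lambda(O_a)=-\sum_{i\le\lambda}I(W;O_a|S_i)$, the observation $O_a$ lies in $S_1,\dots,S_\lambda$. Consequently, $I(W;O_a)\approx v_\lambda^{\lambda-1}(O_a)$. This value is $\gtrsim\gamma_\lambda$ and is at most $f_\lambda(\lambda-1)\le\gamma_\lambda+\eta_{\lambda-1}$. So $O_a$ has type $[\lambda]$, and $(\mathrm H_{\lambda-1})$ holds.

The descent has fewer than $k$ steps, so one lower bound on $r$, depending only on $k$, serves for all of them. At $\lambda=1$, inequality \eqref{eq:growth} gives $\eta_0\ge0$. Since $\eta_0=\max_{1\le a\le k}a\Delta\beta$, we conclude that $\Delta\beta\ge0$.
\end{IEEEproof}

This completes the proof of Theorem~\ref{th:main}. The threshold is effective but large. Each round of the induction in Lemma~\ref{lem:packets} multiplies the constants by a factor exponential in $k$, and there are at most $k^2$ rounds in all. This gives $d_0(k)\le2^{ck^3}$ for an absolute constant $c$.

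\section{Capacity under Exact Repair}\label{sec:Capacity}

\begin{definition}[Exact-Repair Capacity]
Let $\mathcal R$ be the closure of the set of pairs $(\alpha/F,\beta/F)$ of all $(n,k,d)$ exact-repair codes with $F>0$. For $\alpha,\beta>0$, the \emph{exact-repair capacity} $C_{ER}(\alpha,\beta)$ is the largest $F$ such that $(\alpha/F,\beta/F)\in\mathcal R$.
\end{definition}

\begin{corollary}\label{cor:capacity}
If $k\le6$ or $d\ge d_0(k)$, then for every $n>d$,
\[
C_{ER}(\alpha,\beta)=\min\bigl\{k\alpha,\ (k-1)\alpha+(d-k+1)\beta,\ B_1(\alpha,\beta),\dots,B_{k-1}(\alpha,\beta)\bigr\},
\]
with $B_m$ as in \eqref{eq:Bm}. It is achieved by space sharing between cascade codes. In particular, it does not depend on $n$, and nonlinear codes give no gain.
\end{corollary}
\begin{IEEEproof}
The upper bound follows from \eqref{eq:cutset} and Theorem~\ref{th:main}. Conversely, suppose that $(\alpha,\beta)$ satisfies all these bounds with $F=1$. Then $\alpha\ge1/k=\alpha_k/F_k$. If $\alpha\ge\alpha_1/F_1$, then $(\mathrm I_1)$ gives $\beta\ge\beta_1/F_1$, so the code of mode $1$ suffices.

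Otherwise, $\alpha$ lies between $\alpha_m/F_m$ and $\alpha_{m-1}/F_{m-1}$ for some $2\le m\le k$. Space sharing between these two modes gives a point $(\alpha,\beta')\in\mathcal R$. This point satisfies $(\mathrm I_m)$ with equality if $m<k$, and satisfies $(k-1)\alpha+r\beta'=1$ if $m=k$. In both cases the coefficient of the bandwidth is positive, so $\beta\ge\beta'$.
\end{IEEEproof}

\begin{corollary}
For every $(n,k,d)$ with $k\ge4$, the cascade tradeoff is optimal between modes $1$ and $3$, and between modes $k-2$ and $k$. The first of these parts covers at least two thirds of the range of $\alpha/F$ between the MSR and MBR points.
\end{corollary}
\begin{IEEEproof}
Optimality follows as above from the first case of Theorem~\ref{th:main}. Let $\theta_\mu=F_\mu/\binom k{\mu+1}$, so that $\alpha_\mu/F_\mu-1/k=1/(k\theta_\mu)$. We have $\theta_1=1+2r/(k-1)$. From $\alpha_3\ge\binom k3+q\binom k2$ we get $\theta_3\ge3+12r/(k-3)\ge3\theta_1$, which proves the second claim.
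\end{IEEEproof}

\section{Conclusion and Open Problems}\label{sec:Conclusion}

We determined the exact-repair capacity, for arbitrary encoding and repair functions, of every DSS with $k\le6$ and of every DSS whose repair degree is large in terms of $k$. For the other systems, we determined the tradeoff near both of its endpoints. In all these cases, the cascade codes are optimal.

We have not proved the full conjecture of \cite{Cascade}. What remains is inequality $(\mathrm I_m)$ for $k\ge7$, $4\le m\le k-2$ and $k<d<d_0(k)$. A version of Lemma~\ref{lem:h} with small explicit errors, such as \eqref{eq:htop} provides for the first step, would shrink this range. It would also be interesting to know whether observations give tight bounds for the table-based repair of \cite{FR}, where the symmetry among the helpers that we used is no longer available.

\end{document}
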